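\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ol}{\overline}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\adj}{\operatorname{adj}}

\begin{document}

\title[Recurrences for crystal frameworks]{Recurrences for crystal frameworks and the order $N$ property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\it Mathematics Subject Classification.} 52C25, 74N05, 39A14.\\
Key words and phrases: crystal framework, local flex, floppy mode, rigid unit mode, crystal polynomial, difference equation.}


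\begin{abstract}
A theorem of Power states that four properties of a crystal framework in $\bR^d$ are equivalent: there is a local infinitesimal flex, the periodic floppy modes are of order $N$, the rigid unit mode spectrum has dimension $d$, and this spectrum is the whole $d$-torus. We give a short self-contained proof from a single alternative. If the columns of the symbol function are dependent then all four properties hold. If not, a nonzero minor gives one scalar recurrence which every infinitesimal flex obeys, and all four fail. In the second case every flex is determined by its values on one fixed slab of the crystal.
\end{abstract}

\maketitle

\section{Introduction}

Let $\C$ be a periodic bar-joint framework in $\bR^d$ with finitely many joints and bars in each unit cell. Such frameworks model silicates and zeolites, and their wave-like infinitesimal flexes model the rigid unit modes (RUMs) studied by Giddy, Dove, Pawley and Heine \cite{gid}. The phases of these flexes make up the RUM spectrum $\Omega(\C)$, a subset of the $d$-torus. See Owen and Power \cite{owe-pow} and Power \cite{pow}.

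The most flexible crystals are those of \emph{order $N$}, for which the number of independent periodic flexes in a large supercell is comparable to the number of atoms. The main general theorem of \cite{pow} (Theorem 5.6 there) says that this happens exactly when $\C$ has a finitely supported flex, exactly when the RUM dimension is $d$, and exactly when $\Omega(\C)$ is the whole torus. We give a simpler proof, in every dimension and with no restriction on the numbers of joints and bars.

The proof in \cite{pow}, which is the only proof of the full statement known to us, links the properties by separate arguments. A local flex is summed against phases to give a RUM for almost every phase. Periodic flexes are counted by a Fourier decomposition, and the count is related to the RUM dimension by an estimate for the number of torsion points on a real algebraic variety. A local flex is recovered by cutting off a periodic flex which vanishes on the boundary of a large supercell. A second Fourier argument handles a change of translation group.

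We need none of these steps. In their place we use the identity $(\adj B)B=(\det B)I$, which shows that a full-size minor of the symbol function, read as a difference operator, annihilates \emph{every} flex. If the minor is nonzero, the resulting recurrence can be solved one layer at a time. This restricts local flexes, periodic flexes and RUMs simultaneously.

The ingredients have precedents. For periodic graph operators, the existence of finitely supported eigenfunctions for a flat band goes back to Kuchment \cite{kuc}. Sabri and Youssef \cite[Section 2]{sab-you} give a short proof by way of a polynomial null vector of the symbol, and we obtain a local flex in the same way. That argument corresponds to the equivalence of the first and last properties and does not count periodic modes. Kastis and Power \cite{kas-pow} treat flexes as solutions of difference equations, using modules over the Laurent polynomial ring. The principle that a system of full column rank has a scalar annihilator is standard in multidimensional systems theory (see Oberst \cite{obe}), and Pal \cite{pal} shows that the solutions of such a system on $\bZ^2$ are determined on finitely many parallel lines. Our layers come from the classical substitution of Kronecker, familiar from Noether normalisation. The contribution here is the observation that this one recurrence proves the whole of Power's theorem. No result from these sources is assumed.

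Sections 2 and 3 fix terminology and notation. The proof is in Section 4, and Section 5 gives two examples.

\section{Crystal frameworks: flexes, floppy modes and spectrum.}

The definitions are those of \cite{pow}. A \emph{crystal framework} $\C=(F_v,F_e,\T)$ in $\bR^d$ consists of a full rank translation group $\T=\{T_k:k\in\bZ^d\}$ and a $\T$-invariant bar-joint framework, with finite sets $F_v$ and $F_e$ representing the orbits of joints and of bars. The joints are labelled $p_{\kappa,k}=T_kp_{\kappa,0}$, for $1\leq\kappa\leq|F_v|$ and $k\in\bZ^d$. Throughout we write
\[
m=d|F_v|.
\]
A \emph{velocity field} is a function $u:\bZ^d\to\bC^m$, whose block $u_\kappa(k)\in\bC^d$ is the velocity of $p_{\kappa,k}$. For a bar $e=[p_{\kappa,a},p_{\tau,b}]$ in $F_e$ put $v_e=p_{\kappa,a}-p_{\tau,b}$. Then $u$ is an \emph{infinitesimal flex}, or simply a \emph{flex}, if
\begin{equation}\label{e:flex}
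v_e\cdot\bigl(u_\kappa(k+a)-u_\tau(k+b)\bigr)=0,\qquad e\in F_e,\ k\in\bZ^d.
\end{equation}

\begin{definition}
(i) A \emph{local flex} is a nonzero flex with finite support.

(ii) A field $u$ is \emph{$n$-periodic} if $u(k+nl)=u(k)$ for all $k,l\in\bZ^d$. The dimension of the space of $n$-periodic flexes (floppy modes) is denoted $\nu_n$, and $\C$ is \emph{of order $N$} if there is $c>0$ with $\nu_n\geq cn^d$ for all $n\geq1$.

(iii) A \emph{wave} with phase $\omega\in\bT^d$ is a field $u(k)=\omega^kx$, where $0\neq x\in\bC^m$ and $\omega^k=\omega_1^{k_1}\cdots\omega_d^{k_d}$. The \emph{RUM spectrum} $\Omega(\C)$ is the set of phases of those waves which are flexes.

(iv) The \emph{RUM dimension} $\dim_{\rm rum}(\C)$ is the dimension of the RUM spectrum obtained when $\T$ is replaced by a maximal translation group of the framework.
\end{definition}

The equations \eqref{e:flex} have real coefficients, so neither $\nu_n$ nor the existence of a local flex depends on whether real or complex scalars are used. The dimension in (iv) is that of a real algebraic set, namely the largest dimension of a smooth manifold contained in it. Thus a spectrum has dimension $d$ precisely when it has an interior point in $\bT^d$.

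\section{The matrix function as a difference operator.}

Let $\A=\bR[z_1^{\pm1},\dots,z_d^{\pm1}]$. For $j\in\bZ^d$ let $W^j$ be the shift $(W^ju)(k)=u(k-j)$, and for $q=\sum_jq_jz^j$ in $\A$ put $q(W)=\sum_jq_jW^j$. Since $W^jW^l=W^{j+l}$, this substitution respects sums and products, both for elements of $\A$ and for matrices over $\A$.

\begin{definition}
The \emph{symbol function} $\Phi=\Phi_\C$ is the $|F_e|\times m$ matrix over $\A$ whose row for $e=[p_{\kappa,a},p_{\tau,b}]$ is the linear form
\[
x\mapsto v_e\cdot(z^{-a}x_\kappa-z^{-b}x_\tau).
\]
\end{definition}

On $\bT^d$ this is the matrix function of \cite{pow}, and \eqref{e:flex} now reads
\[
\Phi(W)u=0.
\]
We record the two familiar special cases.

\begin{proposition}\label{p:symbol}
(i) A point $\omega\in\bT^d$ lies in $\Omega(\C)$ if and only if $\rank\Phi(\ol\omega)<m$.

(ii) A finitely supported field $u$ is a flex if and only if $\Phi(z)\sum_ku(k)z^k=0$.
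\end{proposition}

\begin{proof}
The shift $W^j$ multiplies the wave $u(k)=\omega^kx$ by $\ol\omega^{\,j}$. Hence $(\Phi(W)u)(k)=\omega^k\Phi(\ol\omega)x$, which gives (i). For finitely supported $u$ it multiplies $\sum_ku(k)z^k$ by $z^j$, which gives (ii).
\end{proof}

\section{Local flexes and order $N$.}

We first consider a single scalar recurrence.

\begin{lemma}\label{l:recurrence}
Let $0\neq q\in\A$ and consider the solutions $u:\bZ^d\to\bC^m$ of $q(W)u=0$.

(i) No nonzero solution has finite support.

(ii) The space of $n$-periodic solutions has dimension $O(n^{d-1})$.

(iii) The phases of the wave solutions form a set with empty interior in $\bT^d$.
\end{lemma}

\begin{proof}
Let $J=\{j:q_j\neq0\}$ and take an integer $M$ so large that the \emph{height}
\[
h(k)=k_1+Mk_2+\dots+M^{d-1}k_d
\]
is injective on the finite set $J$. Put $s=\max h(J)-\min h(J)$ and call the level sets of $h$ in $\bZ^d$ \emph{layers}. Each equation
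\[
\sum_{j\in J}q_ju(k-j)=0
\]
has exactly one highest term and exactly one lowest term. Solving for these, we see that every value of $u$ is a linear combination of values on the $s$ layers just below it, and also of values on the $s$ layers just above it. By induction upwards and downwards,
\begin{equation}\label{e:slab}
\text{a solution which vanishes on }\Sigma=\{k:0\leq h(k)<s\}\text{ is zero.}
\end{equation}

(i) A finitely supported solution has a translate which vanishes on $\Sigma$, and this translate is again a solution.

(ii) The change of coordinates $k\mapsto(h(k),k_2,\dots,k_d)$ is an automorphism of $\bZ^d$, so it preserves $n$-periodicity. By \eqref{e:slab} an $n$-periodic solution is therefore determined by its values at the $sn^{d-1}$ points with $0\leq h(k)<s$ and $0\leq k_2,\dots,k_d<n$. So the dimension is at most $msn^{d-1}$.

(iii) Given $\omega\in\bT^d$, put $\omega(t)=(t\omega_1,t^M\omega_2,\dots,t^{M^{d-1}}\omega_d)$ for $t\in\bT$. A wave with phase $\omega(t)$ is a solution only if $\sum_{j\in J}q_j\omega^{-j}t^{-h(j)}=0$. The exponents of $t$ are distinct, so this holds for only finitely many $t$. Hence $\omega=\omega(1)$ is not an interior point.
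\end{proof}

\begin{theorem}[Power]\label{t:main}
A crystal framework $\C$ in $\bR^d$ has either all or none of the following properties.

(i) There is a local flex.

(ii) The floppy modes are of order $N$.

(iii) $\dim_{\rm rum}(\C)=d$.

(iv) $\Omega(\C)=\bT^d$.
\end{theorem}

\begin{proof}
Suppose that $\Phi$ has no nonzero $m\times m$ minor. Then its columns are dependent over the field of fractions of $\A$, and clearing denominators gives $0\neq f\in\A^m$ with $\Phi f=0$. By Proposition \ref{p:symbol} the coefficients of $f$ form a local flex. Also $\rank\Phi(\ol\omega)<m$ for every $\omega$, so $\Omega(\C)=\bT^d$. Choose one wave flex for each of the $n^d$ phases with $\omega_1^n=\dots=\omega_d^n=1$. These flexes are $n$-periodic and pairwise orthogonal on $\{0,\dots,n-1\}^d$, so $\nu_n\geq n^d$.

Suppose instead that $q=\det B\neq0$, where $B$ consists of $m$ rows of $\Phi$. Every flex $u$ satisfies $B(W)u=0$, and hence
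\[
q(W)u=(\adj B)(W)\,B(W)u=0.
\]
By Lemma \ref{l:recurrence} there is no local flex, $\nu_n=O(n^{d-1})$, and $\Omega(\C)$ has empty interior.

Thus (i), (ii), (iv) and the condition $\dim\Omega(\C)=d$ are equivalent. Since (i) makes no reference to $\T$, the same conclusion for a maximal translation group shows that (i) is equivalent to (iii).
\end{proof}

\noindent{\bf Remarks.}
The proof gives two further pieces of information. First, either $\nu_n\geq n^d$ for all $n$ or $\nu_n\leq msn^{d-1}$ for all $n$. Secondly, by \eqref{e:slab}, a crystal framework fails to be of order $N$ exactly when pinning the joints between some pair of parallel hyperplanes leaves no nonzero flex. Here the flexes are subject to no periodicity or growth condition.

The counting formula of \cite{pow} was not needed, but its proof is brief in the present notation. On the space of $n$-periodic flexes the shifts commute and have finite order. This space is therefore the direct sum of their joint eigenspaces, whose nonzero elements are waves, and so
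\[
\nu_n=\sum_{\omega_1^n=\dots=\omega_d^n=1}\dim\ker\Phi(\ol\omega).
\]

\section{Examples.}

\noindent{\bf Example (a): Maxwell counting and the crystal polynomial.}
If $|F_e|<m$, as for the hexagonal framework in the plane, then there are no $m\times m$ minors and $\C$ is of order $N$. If $|F_e|=m$, as for an ideal zeolite, the only such minor is $\det\Phi$. Up to a nonzero constant and a monomial this is the crystal polynomial $p_\C$ of \cite{pow}. So $\C$ is of order $N$ exactly when $p_\C=0$, and in any case every flex satisfies $p_\C(W)u=0$.

\medskip

\noindent{\bf Example (b): The grid framework $\C_{\bZ^2}$.}
With a motif of one joint and two bars, $\Phi$ is diagonal with entries $z_1^{-1}-1$ and $z_2^{-1}-1$. We may take $h(k)=k_1+2k_2$ and $s=3$, so pinning the joints with $0\leq k_1+2k_2<3$ removes all flexes and $\nu_n\leq6n$. Directly, a flex slides each horizontal and each vertical line along itself, so $\nu_n=2n$ and the exponent $d-1$ is attained. A strip parallel to a coordinate axis misses some of these lines, which is why the layers in Lemma \ref{l:recurrence} are tilted.

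\end{document}
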